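\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{(ac)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Scattering theory and Plessner's theorem]{Scattering theory and Plessner's theorem}
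\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pushnitski--Volberg theorem on existence and
completeness of wave operators. An elementary trace inequality reduces the
main step to a classical property of scalar harmonic functions.
Neither singular integrals nor the UMD property are used.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.a}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Trace class and smooth perturbations}

Throughout, $H_0$ is a self-adjoint operator in a separable Hilbert space
$\calH$, and
\begin{equation}
H_1=H_0+G^*JG,
\label{a1}
\end{equation}
with bounded $G$ and $J=J^*$. We write $E_j$ for the spectral measure of $H_j$
and $P_j^{\ac}$ for the projection onto its absolutely continuous subspace.
The Schatten classes are denoted by $\Sch_p$ and their norms by
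$\norm{\cdot}_p$. The wave operators are the limits
$$
W_\pm(H_1,H_0)=\slim_{t\to\pm\infty}e^{itH_1}e^{-itH_0}P_0^{\ac};
$$
they are \emph{complete} if both have range $\Ran P_1^{\ac}$.

Existence and completeness are classical in two situations. The first is
$G\in\Sch_2$ (Kato \cite{Kato1}, Rosenblum \cite{Rosenblum}).
The second is that of a smooth perturbation, where
$\norm{GE_j(\delta)G^*}\leq C\abs{\delta}$ for $j=0,1$ and all intervals
$\delta$ (Kato \cite{Kato2}). By the Weyl--von Neumann--Kuroda theorem
\cite[Section~X.2]{Kato3}, no condition $H_1-H_0\in\Sch_p$ with $p>1$
is sufficient on its own.

\subsection{Main result}

Pushnitski and Volberg found a criterion which combines features of both
situations and involves only the spectral measure of $H_0$.
Our purpose is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem 1.6]{PV}}]\label{thm.a1}
Let $1\leq p<\infty$, and let $\nu_0$ be a non-negative Borel measure on $\bbR$,
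finite on bounded intervals. If
\begin{equation}
\norm{GE_0(\delta)G^*}_p\leq\nu_0(\delta)
\label{a2}
\end{equation}
for every interval $\delta$, then $W_\pm(H_1,H_0)$ exist and are complete.
\end{theorem}

\begin{remark}
In \cite{PV} the measure $\nu_0$ is called $\sigma$-finite. This has to be
understood in terms of intervals, as above. Indeed, the counting measure of the
rationals is $\sigma$-finite in the abstract sense, and it satisfies \eqref{a2}
for every $G\in\Sch_{2p}$ when $H_0$ is purely absolutely continuous.
The abstract reading would therefore contradict the Weyl--von Neumann--Kuroda
theorem. No restriction is placed on the growth of $\nu_0$ at infinity.
\end{remark}

\subsection{Method of proof}

For non-real $z$ and $j=0,1$, put
$$
R_j(z)=(H_j-z)^{-1},\qquad B_j(z)=GR_j(z)G^*.
$$
The argument of \cite{PV} constructs the boundary values $B_j(\lambda+i0)$.
It starts from the UMD property of $\Sch_p$ and derives a weak type bound for
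the maximal Cauchy transform of a Banach space valued measure, by a
Calder\'on--Zygmund decomposition and a Cotlar type inequality. It then uses a
vector valued Fatou theorem, a determinant argument and stationary scattering
theory. The same route to boundary values is taken on the circle in \cite{PV2};
we know of no other proof of Theorem~\ref{thm.a1}.

We show only that $B_0$ and $B_1$ stay \emph{bounded} near almost every real
point. Suppose for the moment that $\nu_0$ is finite and $p$ is even.
Hypothesis \eqref{a2} bounds $\norm{\Im B_0}_p$ by a Poisson integral.
H\"older's inequality gives
\begin{equation}
\norm{A}_p^p\leq 2\Re\Tr A^p+(2p\norm{\Im A}_p)^p,\qquad A\in\Sch_p.
\label{a3}
\end{equation}
Thus the \emph{scalar} harmonic function $\Re\Tr B_0(z)^p$ is non-tangentially
bounded below almost everywhere. By Plessner's theorem it is also bounded above,
and a second look at \eqref{a3} shows that $\norm{B_0}_p$ is bounded.
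This observation replaces all the vector valued harmonic analysis of \cite{PV}.
Plessner's theorem, applied to the logarithm of a determinant, then bounds $B_1$
(Section~\ref{sec.b}). A direct argument with Plancherel's theorem turns these
bounds into wave operators (Section~\ref{sec.c}).

The ingredients have the following origins. Inequality \eqref{a3} is the device
from M.~Riesz's proof of the conjugate function theorem for even exponents
\cite{Riesz}. Trace versions of this device are well known in connection with
triangular truncation and non-commutative Hilbert transforms; see \cite{GK,Ran}.
What appears to be new is its pointwise use together with Plessner's theorem.
The passage from $B_0$ to $B_1$ by a regularised determinant follows \cite{PV}
and \cite[Section~1.8]{Yafaev}, with bounds in place of limits.
Lemma~\ref{lma.c1} is a form of the local smoothness theorem of Kato and Lavine
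\cite[Section~XIII.7]{RS}, with measurable sets in place of intervals.
Results of this kind belong to stationary scattering theory
\cite[Chapter~5]{Yafaev}; we prove the lemma from scratch.

We do not recover the weak type estimate of \cite{PV} for general UMD spaces,
or the norm convergence of $B_j(\lambda+i\eps)$.
Neither is needed for the scattering theorems.

\subsection{Local versions}

For an open interval $\Delta$, the local wave operators
$W_\pm(H_1,H_0;\Delta)$ are defined as above, with $E_0(\Delta)P_0^{\ac}$ in
place of $P_0^{\ac}$. Completeness now means that their range is
$\Ran(E_1(\Delta)P_1^{\ac})$. It holds whenever $W_\pm(H_0,H_1;\Delta)$ exist
as well \cite[Chapter~2]{Yafaev}. The case $\Delta=\bbR$ is allowed.
A few additional lines give the remaining scattering theorems of \cite{PV}.

\begin{theorem}[{\cite[Theorems 1.8, 1.11, 1.12]{PV}}]\label{thm.a2}
Let $\Delta$ be an open interval, and let $\nu_0$, $\nu_1$ be non-negative
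measures on $\Delta$, finite on compact subsets. Either of the following
conditions implies that $W_\pm(H_1,H_0;\Delta)$ exist and are complete:
\begin{enumerate}
\item[\rm (i)] $GR_0(i)$ is compact, and \eqref{a2} holds with some $p<\infty$
for all intervals $\delta\subset\Delta$;
\item[\rm (ii)] $\norm{GE_j(\delta)G^*}\leq\nu_j(\delta)$ for $j=0,1$ and all
intervals $\delta\subset\Delta$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary behaviour of $\Sch_p$-valued analytic functions}\label{sec.b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definitions and background}

In this section $p$ is a positive even integer, $\omega\subset\bbR$ is a bounded
open interval, and
$$
\Omega=\{x+iy: x\in\omega,\ y>0\}.
$$
We call a real function on $\Omega$ \emph{n.t.\ bounded} (above, below) if, for
almost every $\lambda\in\omega$, it is bounded (above, below) on the triangle
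$\{x+iy:\abs{x-\lambda}<y<h\}$ for some $h=h(\lambda)>0$.
We need two textbook facts.

\begin{proposition}[Plessner]\label{prp.b1}
A harmonic function on $\Omega$ which is n.t.\ bounded below is n.t.\ bounded.
\end{proposition}

Plessner's theorem (\cite{Plessner}; see \cite[Section~XIV.1]{Zygmund}) is usually
stated as follows: at almost every point of the unit circle, an analytic function
in the disc either has a finite non-tangential limit or takes a dense set of
values in every truncated Stolz angle. A conformal map of $\Omega$ onto the disc
extends conformally across $\omega$, so the same holds on $\Omega$ at almost every
point of $\omega$. A lower bound on the real part excludes the second
alternative, and this gives Proposition~\ref{prp.b1}.

\begin{proposition}[{\cite[Chapter~9]{Simon}}]\label{prp.b2}
The regularised determinant $A\mapsto\Det_p(I+A)$ is analytic on $\Sch_p$ and
Lipschitz on every ball of $\Sch_p$. It vanishes precisely when $I+A$ has no
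bounded inverse.
\end{proposition}

\subsection{Functions with bounded imaginary part}

\begin{lemma}\label{lma.b3}
Let $F:\Omega\to\Sch_p$ be analytic. If $\norm{\Im F}_p$ is n.t.\ bounded, then
so is $\norm{F}_p$.
\end{lemma}

\begin{proof}
1. We prove \eqref{a3}. Put $a=\norm{A}_p$ and $b=\norm{\Im A}_p$.
In the expression $a^p=\Tr(A^*A)^{p/2}$, replace the $p/2$ factors $A^*$ by $A$,
one at a time. Since $\norm{A^*-A}_p=2b$, H\"older's inequality shows that each
replacement changes the trace by at most $2ba^{p-1}$. Hence
$$
2a^p\leq 2\Re\Tr A^p+2pb\,a^{p-1}.
$$
The last term is at most $\max\{a,2pb\}^p\leq a^p+(2pb)^p$, and \eqref{a3}
follows.

2. The function $u=\Re\Tr F^p$ is harmonic, and by \eqref{a3},
$$
0\leq\norm{F}_p^p\leq 2u+(2p\norm{\Im F}_p)^p.
$$
So $u$ is n.t.\ bounded below. By Proposition~\ref{prp.b1} it is n.t.\ bounded,
and therefore so is $\norm{F}_p$.
\end{proof}

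\subsection{Inverses}

\begin{lemma}\label{lma.b4}
Let $A:\Omega\to\Sch_p$ be analytic, with $I+A(z)$ invertible for all
$z\in\Omega$. If $\norm{A}_p$ is n.t.\ bounded, then so is $\norm{(I+A)^{-1}}$.
\end{lemma}

\begin{proof}
1. The function $d(z)=\Det_p(I+A(z))$ is analytic and has no zeros, and $\abs{d}$
is n.t.\ bounded. Proposition~\ref{prp.b1}, applied to $-\log\abs{d}$, shows that
$1/\abs{d}$ is n.t.\ bounded.

2. It remains to check Carleman's inequality in the form
\begin{equation}
\norm{(I+A(z))^{-1}}\leq C_R/\abs{d(z)}\quad\text{if }\norm{A(z)}_p\leq R.
\label{b1}
\end{equation}
Fix such a $z$. Let $\psi$ be a unit vector, let $\Pi=(\cdot,\psi)\psi$, and put
$A'=A-(I+A)\Pi$. Then $(I+A')\psi=0$, so $\Det_p(I+A')=0$. Also
$$
\norm{A-A'}_p=\norm{(I+A)\psi}\leq 1+R.
$$
The Lipschitz bound on the ball of radius $2R+1$ gives
$\abs{d(z)}\leq C_R\norm{(I+A)\psi}$, which is \eqref{b1}.
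\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From resolvent bounds to wave operators}\label{sec.c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{lma.c1}
Let $\Delta$ be an open interval. Suppose that for almost every
$\lambda\in\Delta$,
\begin{equation}
\limsup_{\eps\to+0}\norm{\Im B_j(\lambda+i\eps)}<\infty,\qquad j=0,1.
\label{c1}
\end{equation}
Then $W_\pm(H_1,H_0;\Delta)$ exist and are complete.
\end{lemma}

\begin{proof}
1. The hypothesis survives interchanging $H_0$ and $H_1$, and also changing the
signs of $H_0$, $H_1$, $J$ and $\Delta$. So it is enough to prove that
$W_+(H_1,H_0;\Delta)$ exists. Write $z=\lambda+i\eps$ with $\eps>0$. Since
$$
\norm{\Im B_j(z)}=\eps\norm{R_j(z)G^*}^2\leq\norm{G}^2/\eps,
$$
the Borel sets
$$
K_M=\{\lambda\in\Delta\cap[-M,M]:\
\eps\norm{R_j(z)G^*}^2\leq M\text{ for all }\eps>0,\ j=0,1\}
$$
exhaust $\Delta$, up to a null set, as $M\to\infty$. Fix $K=K_M$ and a unit vector
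$f\in\Ran(E_0(K)P_0^{\ac})$, and put
$$
f_t=e^{-itH_0}f,\qquad w(t)=e^{itH_1}f_t.
$$
By density, it suffices to show that $w(t)$ converges as $t\to+\infty$.

For each $\eps$, define $U_j:\calH\to L^2(\bbR,\calH)$ by
\begin{equation}
(U_jg)(\lambda)=\sqrt{\eps/\pi}\,R_j(z)g
=i\sqrt{\eps/\pi}\int_0^\infty e^{izt}e^{-itH_j}g\,dt.
\label{c2}
\end{equation}
By Plancherel's theorem, $U_0$ and $U_1$ are isometries.
The function $\norm{(U_0f_s)(\lambda)}^2$ does not depend on $s$: it is the
Poisson integral of the spectral density of $f$. It converges in $L^1$ to this
density, which vanishes off $K$. Denoting the indicator function of $K$ by $\chi$,
we obtain
\begin{equation}
r_\eps:=\norm{(1-\chi)U_0f_s}\to0,\qquad\eps\to+0.
\label{c3}
\end{equation}

2. We claim that $\int_\bbR\norm{Gf_t}^2dt<\infty$. Set
$$
g_\eps(t)=U_0^*(e^{-i\lambda t}\chi U_0f)
=\sqrt{\eps/\pi}\int_K e^{-i\lambda t}R_0(z)^*(U_0f)(\lambda)\,d\lambda.
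$$
The Fourier transform of the Poisson kernel gives
$U_0^*(e^{-i\lambda t}U_0f)=e^{-\eps\abs{t}}f_t$, so $g_\eps(t)\to f_t$ by
\eqref{c3}. As $\eps\norm{GR_0(z)^*}^2\leq M$ on $K$, Plancherel's theorem yields
$\int_\bbR\norm{Gg_\eps(t)}^2dt\leq 2M$. The claim follows from Fatou's lemma.

3. The identity $R_0-R_1=R_1G^*JGR_0$, the definition of $K$ and Plancherel's
theorem give
\begin{align*}
\norm{\chi(U_0-U_1)f_s}^2
&\leq\frac{M\norm{J}^2}{\pi}\int_\bbR\norm{GR_0(z)f_s}^2d\lambda\\
&\leq 2M\norm{J}^2\int_s^\infty\norm{Gf_t}^2dt=:\eta(s)^2.
\end{align*}
By step 2, $\eta(s)\to0$ as $s\to+\infty$. Since $U_0f_s$ and $U_1f_s$ are unit
vectors,
\begin{equation}
D_\eps(s):=\norm{(U_0-U_1)f_s}^2
=2\Re\bigl((U_0-U_1)f_s,U_0f_s\bigr)\leq 2\eta(s)+4r_\eps;
\label{c4}
\end{equation}
here we have split the inner product into integrals over $K$ and its complement.

4. On the other hand, \eqref{c2} and Plancherel's theorem show that
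\begin{align*}
D_\eps(s)&=2\eps\int_0^\infty e^{-2\eps t}\norm{f_{s+t}-e^{-itH_1}f_s}^2dt\\
&=2\eps\int_s^\infty e^{-2\eps(t-s)}\norm{w(t)-w(s)}^2dt.
\end{align*}
For $s<s'$, average the inequality
$$
\norm{w(s)-w(s')}^2\leq 2\norm{w(t)-w(s)}^2+2\norm{w(t)-w(s')}^2
$$
over $t>s'$ with the weight $2\eps e^{-2\eps(t-s')}$. The result is
$$
\norm{w(s)-w(s')}^2\leq 2e^{2\eps(s'-s)}D_\eps(s)+2D_\eps(s').
$$
Letting $\eps\to+0$ and using \eqref{c3} and \eqref{c4}, we get
$\norm{w(s)-w(s')}^2\leq4\eta(s)+4\eta(s')$. Thus $w(t)$ converges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec.d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

After increasing $p$, we may assume that it is an even integer.
After multiplying $G$, $J$ and the measures by suitable constants, we may also
assume that $\norm{J}\leq1$.

\begin{proof}[Proof of Theorem~\ref{thm.a1}]
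Fix a bounded open interval $\omega$, and let $\Omega$ be as in
Section~\ref{sec.b}. By Lemma~\ref{lma.c1} with $\Delta=\bbR$, it suffices to show
that $\norm{B_0}$ and $\norm{B_1}$ are n.t.\ bounded.

1. For a compact interval $\Lambda\supset\omega$, write $B_0=F+S$, where
$$
F(z)=GE_0(\Lambda)R_0(z)G^*,\qquad
S(z)=GE_0(\bbR\setminus\Lambda)R_0(z)G^*.
$$
We have $\norm{S(z)}\leq\norm{G}^2/\dist(\omega,\bbR\setminus\Lambda)$ on
$\Omega$. Choose $\Lambda$ so large that $\norm{S}\leq1/2$ there.

2. By \eqref{a2}, $GE_0(\Lambda)\in\Sch_{2p}$. Hence
$F=(GE_0(\Lambda))R_0(GE_0(\Lambda))^*$ is an analytic $\Sch_p$-valued function.
For step functions $\varphi$, the triangle inequality and \eqref{a2} give
$$
\norm{GE_0(\Lambda)\varphi(H_0)G^*}_p\leq\int_\Lambda\abs{\varphi}\,d\nu_0.
$$
This extends to continuous $\varphi$ by uniform approximation on $\Lambda$.
In particular,
\begin{equation}
\norm{\Im F(x+iy)}_p\leq\int_\Lambda\frac{y\,d\nu_0(t)}{(t-x)^2+y^2}.
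\label{d1}
\end{equation}
The right hand side is a non-negative harmonic function, so it is n.t.\ bounded
by Proposition~\ref{prp.b1}.

3. By Lemma~\ref{lma.b3}, $\norm{F}_p$ is n.t.\ bounded, and hence so is
$\norm{B_0}$. The resolvent identity reads $B_0-B_1=B_0JB_1=B_1JB_0$.
It shows that $I+B_0J$ is invertible, with inverse $I-B_1J$, and that
$B_1=(I+B_0J)^{-1}B_0$. Since $\norm{SJ}\leq1/2$, we can factorise
$$
I+B_0J=(I+SJ)(I+A),\qquad A=(I+SJ)^{-1}FJ.
$$
Here $A:\Omega\to\Sch_p$ is analytic, $\norm{A}_p\leq2\norm{F}_p$, and $I+A$ is
invertible. By Lemma~\ref{lma.b4}, the right hand side of
$$
\norm{B_1}\leq2\norm{(I+A)^{-1}}\,\norm{B_0}
$$
is n.t.\ bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a2}]
Let $\Lambda\subset\Delta$ be a compact interval, and let $\omega$ be an open
interval whose closure lies in the interior of $\Lambda$.
It suffices to verify \eqref{c1} almost everywhere on each such $\omega$.

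(i) Define $F$ and $S$ as above; step 2 is unchanged. We have
$$
S(z)=GR_0(i)\cdot(H_0-i)R_0(z)E_0(\bbR\setminus\Lambda)G^*,
$$
where the first factor is compact and the second is uniformly bounded on
$\Omega$. So there is a finite rank projection $P$ such that
$\norm{(I-P)S}\leq1/2$ on $\Omega$, while $\norm{PS}_p$ is bounded there.
Now apply step 3 with $F+PS$ in place of $F$ and $(I-P)S$ in place of $S$.

(ii) The proof of \eqref{d1} works in the operator norm for both $H_0$ and $H_1$.
For $x+iy\in\Omega$ it gives
$$
\norm{\Im B_j(x+iy)}\leq\int_\Lambda\frac{y\,d\nu_j(t)}{(t-x)^2+y^2}
+\frac{\norm{G}^2}{\dist(\omega,\bbR\setminus\Lambda)},
$$
and the right hand side is n.t.\ bounded.
\end{proof}

\end{document}
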